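\documentclass[a4paper,11pt]{article}

\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cA}{\mathcal{A}}

\title{A short proof of the equality case in the clique bound\\ for critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-critical graph is a $k$-chromatic graph all of whose proper subgraphs can be colored with $k-1$ colors. Gao and Ma (2023) showed that such a graph on $n>k\ge4$ vertices has at most $n-k+3$ cliques of size $k-1$. Wang (2026) showed that the extremal graphs are the joins of a complete graph on $k-3$ vertices with an odd cycle, and extended both results to arbitrary families of $(k-1)$-cliques. We give a short, self-contained proof of all these statements. Coloring the closed neighborhood of a vertex and comparing signs shows directly that a graph attaining the bound has $k-3$ vertices adjacent to all others, and this determines the graph.
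\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs in this note are finite and simple, and all colorings are proper. We call $G$ \emph{$k$-critical} if $k$ colors are needed to color $G$, while $k-1$ suffice for each of its proper subgraphs. An \emph{$r$-clique} is the vertex set of a copy of the complete graph $K_r$, and $t_r(G)$ counts the $r$-cliques of $G$. A conjecture of Gallai (see~\cite[Section~5.9]{JensenToft1995}) states that a $k$-critical graph on $n$ vertices has $t_{k-1}(G)\le n$.

The case $k=4$ of the conjecture is due to Stiebitz~\cite{Stiebitz1987}, who introduced linear algebra into the problem. The general case is due to Abbott and Zhou~\cite{AbbottZhou1992}, who also asked whether the bound improves to $n-k+3$ once $n>k$. After partial answers by Su~\cite{Su1995} and by K\'ezdy and Snevily~\cite{KezdySnevily1997}, the improved bound was established for all $n>k\ge4$ by Gao and Ma~\cite{GaoMa2023}.

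The \emph{join} $H_1\vee H_2$ consists of disjoint copies of $H_1$ and $H_2$ and all edges between them. If $C_m$ is a cycle of odd length $m\ge5$, then $K_{k-3}\vee C_m$ is a $k$-critical graph that meets the bound. For $k=4$ there are no other examples~\cite{AbbottZhou1992}, and Gao and Ma raised the question for general $k$.

\begin{problem}[Gao and Ma~\cite{GaoMa2023}]\label{prob:gaoma}
For $n>k\ge4$, which $k$-critical graphs on $n$ vertices have exactly $n-k+3$ cliques of size $k-1$?
\end{problem}

Wang~\cite{Wang2026} recently gave the answer.

\begin{theorem}[Wang~\cite{Wang2026}]\label{thm:equality}
Suppose that $n>k\ge4$, and put $m=n-k+3$. A $k$-critical graph $G$ on $n$ vertices satisfies $t_{k-1}(G)=m$ if and only if $m\ge5$ is odd and $G\cong K_{k-3}\vee C_m$.
\end{theorem}

Wang obtained this from the stronger statement below, which also contains the bound of Gao and Ma. Here $S_{\cA}$ is the union of the members of a family $\cA$, and $K_0\vee C_m$ means $C_m$.

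\begin{theorem}[Wang~\cite{Wang2026}]\label{thm:selected}
Suppose that $n>k\ge3$, and put $m=n-k+3$. Every nonempty family $\cA$ of distinct $(k-1)$-cliques in a $k$-critical graph $G$ on $n$ vertices satisfies
\[
  |\cA|\le |S_{\cA}|-k+3 .
\]
The two sides are equal if and only if $m\ge5$ is odd, $G\cong K_{k-3}\vee C_m$, and $\cA$ contains every $(k-1)$-clique of $G$.
\end{theorem}

Our contribution is a simpler proof of these two theorems. The proof in~\cite{Wang2026} has four stages. It finds two vertices of degree $k-1$ in each member of $\cA$, and shows that such a vertex lies in at most two members. It then counts incidences and analyzes the case of equality to build a subgraph $K_{k-3}\vee C_\ell$. Finally, it invokes a rigidity theorem of Stiebitz~\cite{Stiebitz1987}, by which a $k$-critical graph containing this subgraph is equal to it.

We replace these stages with one lemma, which finds the complete part $K_{k-3}$ of the join directly. The odd cycle then comes from the definition of criticality. The argument involves no degrees or incidence bounds, needs no separate case for $k=3$, and relies on no earlier result about critical graphs.

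\section{Preliminaries}\label{sec:prelim}

Let $N_G(x)$ be the neighborhood of $x$ in $G$, and call $x$ \emph{universal} if it is adjacent to every other vertex. We use repeatedly that, in a $q$-coloring, each $q$-clique has exactly one vertex of each color.

Several ingredients of the lemma below come from earlier work. Identity~\eqref{eq:class} appears modulo $2$ in Gao and Ma~\cite{GaoMa2023}, who also sum over the edges from a vertex to one color class. The rational weights concentrated on one clique, formula~\eqref{eq:edge}, and the restriction to the cliques through a vertex in the last step are taken from Wang~\cite{Wang2026}. What is new is the middle step: every non-universal vertex of the clique yields the relation~\eqref{eq:sign}, and the signs in three such relations are incompatible unless all vertex weights vanish.

\begin{lemma}\label{lem:universal}
Let $G$ be $k$-critical with $k\ge3$, and put $q=k-1$. If a family $\cA$ of distinct $q$-cliques of $G$ satisfies $|\cA|\ge|S_{\cA}|-q+2$, then each member of $\cA$ has at most two vertices that are not universal in $G$.
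\end{lemma}

\begin{proof}
Suppose that some $Q\in\cA$ has three non-universal vertices. Give each $R\in\cA$ a rational weight $a_R$, and for $X\subseteq V(G)$ put
\[
  w(X)=\sum_{R\in\cA:\,X\subseteq R}a_R .
\]
We abbreviate $w(\{x\})$ and $w(\{x,y\})$ to $w(x)$ and $w(xy)$. Consider the homogeneous linear system
\begin{equation}\label{eq:system}
  w(\emptyset)=0,\qquad w(v)=0\quad\text{for all } v\in V(G)\setminus Q .
\end{equation}
The equations with $v\notin S_{\cA}$ are trivial, which leaves $|S_{\cA}|-q+1$ equations in $|\cA|$ unknowns. So there is a nonzero solution. Choose one with as few nonzero weights $a_R$ as possible.

\smallskip
\textbf{Edge weights.}
Given an edge $xy$, take a $q$-coloring of $G-xy$. As $G$ is not $q$-colorable, $x$ and $y$ lie in the same color class $C$, and $y$ is the only vertex of $N_G(x)$ in $C$. Thus a member of $\cA$ containing both $x$ and $y$ meets $C$ twice. Any other member is a $q$-clique of $G-xy$ and meets $C$ once. Hence
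\begin{equation}\label{eq:class}
  \sum_{v\in C}w(v)=\sum_{R\in\cA}|R\cap C|\,a_R=w(\emptyset)+w(xy)=w(xy).
\end{equation}
If $x\in Q$, then $C\cap Q\subseteq\{x,y\}$, so \eqref{eq:system} and \eqref{eq:class} give
\begin{equation}\label{eq:edge}
  w(xy)=w(x)+w(y)\qquad\text{for all } x\in Q \text{ and } y\in N_G(x).
\end{equation}

\textbf{All vertex weights vanish.}
Let $x\in Q$ be non-universal. Then $\{x\}\cup N_G(x)$ induces a proper subgraph of $G$, so this subgraph has a $q$-coloring. For $y\in Q\setminus\{x\}$, let $B$ be the color class of $y$. We have $B\subseteq N_G(x)$ and $B\cap Q=\{y\}$, and every $q$-clique through $x$ has exactly one vertex in $B$. By \eqref{eq:edge} and \eqref{eq:system},
\[
  w(x)=\sum_{v\in B}w(xv)=\sum_{v\in B}\bigl(w(x)+w(v)\bigr)=|B|\,w(x)+w(y).
\]
Taking $b_{xy}=|B|-1$, we have shown that for every non-universal $x\in Q$ and every $y\in Q\setminus\{x\}$,
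\begin{equation}\label{eq:sign}
  w(y)=-b_{xy}\,w(x)\qquad\text{with } b_{xy}\ge0 .
\end{equation}
Among three non-universal vertices of $Q$ there are two, say $x$ and $y$, with $w(x)w(y)\ge0$. Then $w(y)^2=-b_{xy}\,w(x)w(y)\le0$, so $w(y)=0$. Applying \eqref{eq:sign} with $y$ in the role of $x$ shows that $w(v)=0$ for all $v\in Q$, and hence, by \eqref{eq:system}, for all $v\in V(G)$.

\smallskip
\textbf{A smaller solution.}
Now \eqref{eq:class} gives $w(xy)=0$ for every edge $xy$, and the same holds trivially for nonadjacent pairs. Since $w(\emptyset)=0$, at least two members of $\cA$ have nonzero weight. Pick a vertex $x$ lying in one of these two but not in the other, and reset $a_R$ to $0$ for all $R$ with $x\notin R$. The new weights give $w'(X)=w(X\cup\{x\})$, which is $0$ whenever $|X|\le1$. They therefore form a nonzero solution of \eqref{eq:system} with fewer nonzero weights, a contradiction.
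\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:selected}]
Suppose that $|\cA|\ge|S_{\cA}|-k+3$. By Lemma~\ref{lem:universal}, $G$ has a set $D$ of $k-3$ universal vertices. Since $G$ is not $(k-1)$-colorable, $G-D$ is not bipartite and so contains an odd cycle. The join of $D$ with this cycle is a subgraph of $G$ that needs $k$ colors, so by criticality it is all of $G$. Thus $G\cong K_{k-3}\vee C_m$ with $m$ odd, and $m\ge5$ because $n>k$.

It remains to check the theorem for this graph. As $C_m$ has no triangle, the $(k-1)$-cliques of $G$ are the $m$ sets $D\cup\{u,v\}$ with $uv\in E(C_m)$. So $\cA$ corresponds to a nonempty set of $|\cA|$ edges of $C_m$ covering exactly $|S_{\cA}|-k+3$ vertices of the cycle. The full edge set of a cycle covers as many vertices as it has edges. A nonempty proper subset forms a forest, and so covers strictly more. This proves both the inequality and the description of equality.
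\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
If $t_{k-1}(G)=m$, then the family $\cA$ of all $(k-1)$-cliques is nonempty and $|\cA|=n-k+3\ge|S_{\cA}|-k+3$. Theorem~\ref{thm:selected} then holds with equality, so $m\ge5$ is odd and $G\cong K_{k-3}\vee C_m$. Conversely, we saw in the previous proof that this join has exactly $m$ cliques of size $k-1$.
\end{proof}

\end{document}
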